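# A short proof of a logarithmic saving for loose triangles versus cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Dhawan and Methuku recently proved that $R(C_3,K_t^{(r)})=O_r(t^{3/2}/\sqrt{\log\log t})$ for every $r\ge3$, where $C_3$ is the $r$-uniform loose triangle. This settled a conjecture of Kostochka, Mubayi and Verstraëte. We give a short, elementary proof of the stronger bound $O_r(t^{3/2}/\sqrt{\log t})$. Apart from standard inequalities, the only result we quote is the sunflower lemma.

## 1. Introduction

Three sets form a *loose triangle* if any two of them share exactly one vertex and no vertex lies in all three. A vertex set in a hypergraph $H$ is *independent* if it contains no edge, and $\alpha(H)$ is the largest size of such a set. The Ramsey number $R(C_3,K_t^{(r)})$ is the least $n$ such that every $r$-uniform hypergraph ($r$-graph) on $n$ vertices has a loose triangle or an independent set of size $t$.

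**Previous results.** Kostochka, Mubayi and Verstraëte [6] proved that for fixed $r\ge3$,
$$
\frac{t^{3/2}}{(\log t)^{3/4+o(1)}}\le R(C_3,K_t^{(r)})=O_r(t^{3/2}),
$$
and conjectured that the upper bound can be improved to $o(t^{3/2})$. For $r=3$, a factor of $\sqrt{\log t}$ can be saved if the hypergraph is assumed to be linear [6], or if two further kinds of triangle are forbidden (Cooper and Mubayi [3]).

Basu, Dhawan and Methuku [2] proved the conjecture, with the bound $O_r(t^{3/2}/\sqrt{\log\log t})$. To our knowledge theirs is the only previous proof. It runs a weight-updating random process on the graph of pairs of large codegree, and analyses the process by martingales and entropy. It then classifies and removes the surviving non-loose triangles, and applies the colouring theorem of Li and Postle [7].

**What is new.** We give a simpler proof of a stronger statement.

**Theorem 1.** *For every $r\ge3$ there is $c_r>0$ such that every hypergraph $H$ on $n\ge1$ vertices, with edge sizes between $3$ and $r$ and no loose triangle, satisfies*
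$$
\alpha(H)\ge c_r\,n^{2/3}(1+\log n)^{1/3}.
$$
*Consequently there is $C_r$ such that $R(C_3,K_t^{(r)})\le C_r\,t^{3/2}/\sqrt{\log t}$ for all $t\ge3$.*

For the consequence, suppose $n\ge Ct^{3/2}/\sqrt{\log t}$ with $C\ge1$. Then $n\ge t$, so $n^{2/3}(\log n)^{1/3}\ge C^{2/3}t$, and it suffices to take $C$ large. Theorem 1 implies the main theorems of [2], and replaces $\log\log$ by $\log$ in them.

The proof needs no iterative process and no colouring theorem, and it does not remove all non-loose triangles. Instead we show that a weaker local property, which we call tameness, already gives a logarithmic gain (Section 2). After a counting lemma (Section 3), one round of independent sampling and deletion produces a tame 3-graph (Section 4).

**Sources of the ideas.** In Section 2 we penalise independent sets for the partial edges they contain, and bound the expected penalty by counting independent sets. This idea is due to Verstraete and Wilson [9], who used it to extend Shearer's method [8] to linear triangle-free hypergraphs. Tameness is modelled on Alon's condition [1] that the neighbourhoods in a graph have bounded chromatic number. The reduction in Lemma 3 and the bound on the number of triples in Lemma 4 follow [6]. The observation that an edge avoiding $v$ contains at most one heavy neighbour of $v$ is also used in [2]. Sampling to remove small configurations goes back at least to Duke, Lefmann and Rödl [4]. The new ingredients are Proposition 2, the estimate for edges of size four in Lemma 4, and the reduction to tame 3-graphs in Lemma 5.

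**Notation.** Logarithms are natural. We write $ab$ for $\{a,b\}$, $abc$ for $\{a,b,c\}$, and $S+v$ for $S\cup\{v\}$. The *link* of a vertex $v$ in a 3-graph is the graph of pairs $ab$ such that $vab$ is an edge.

## 2. Independent sets in tame 3-graphs

Call a 3-graph on a vertex set $V$ *tame* if for every vertex $v$ there are disjoint sets $T_1,T_2,T_3\subseteq V\setminus\{v\}$ such that

* **(a)** every edge containing $v$ meets $T_1\cup T_2\cup T_3$;
* **(b)** every edge not containing $v$ has at most one vertex in each $T_i$.

**Proposition 2.** *Let $F$ be a tame 3-graph with $N$ vertices, $m$ edges and $\alpha(F)\le\alpha$. For all real $k\ge1$ and $0<p\le1/k$,*
$$
N\le \exp(40k)\sqrt{\alpha N}+\frac{3}{pk}\Big(mp^3+\alpha\log(N+1)\Big).
$$

*Proof.* For $S\subseteq V$ and $v\in V$, define the following sums over edges:
$$
\psi(S)=\sum_e p^{|e\setminus S|},\qquad Y_v(S)=\sum_{e\ni v}p^{|e\setminus(S+v)|}.
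$$
Both are nondecreasing in $S$, and $\psi(S+v)-\psi(S)\le Y_v(S)$. Let $I$ be a random independent set with distribution
$$
\mu(S)=\exp(-\psi(S))/Z,
$$
where $Z$ is the normalising constant. Put $\mu(S)=0$ if $S$ is not independent.

There are at most $(N+1)^\alpha$ independent sets, and $Z\ge\exp(-\psi(\varnothing))=\exp(-mp^3)$. Hence $\mathbb E\exp(\psi(I))\le(N+1)^\alpha\exp(mp^3)$. Since $\sum_vY_v\le3\psi/p$, Jensen's inequality gives
$$
\sum_v\mathbb E\,Y_v(I)\le\frac3p\Big(mp^3+\alpha\log(N+1)\Big).\tag{1}
$$
We will prove that for every vertex $v$,
$$
\Pr\big(Y_v(I)\le k\big)\le\exp(40k)\sqrt{\Pr(v\in I)}.\tag{2}
$$
Together with Markov's inequality, this gives
$$
1\le\exp(40k)\sqrt{\Pr(v\in I)}+\mathbb E\,Y_v(I)/k.
$$
Summing over $v$ then proves the proposition, by (1), Cauchy–Schwarz and $\sum_v\Pr(v\in I)\le\alpha$.

To prove (2), fix $v$ and its sets $T_1,T_2,T_3$. Let $T$ be their union and let $L$ be the link of $v$.

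**Step 1: separate the vertices that block $v$.** Order $V\setminus\{v\}$ so that $T$ comes last. For a set $J\subseteq V\setminus\{v\}$ that is independent in $L$, let $C(J)$ be the set of vertices that have an earlier $L$-neighbour in $J$. Then $C(J)$ is disjoint from $J$, and $C(J)\subseteq T$ by (a).

Every $S\subseteq V\setminus\{v\}$ can be written uniquely as $J\cup A$, with $J$ independent in $L$ and $A\subseteq C(J)$. Indeed, as we scan $S$ in order, a vertex must go into $A$ if it has an $L$-neighbour already placed in $J$, and into $J$ otherwise. Each vertex of $A$ accounts for a different edge of $L$ inside $S$, so
$$
Y_v(S)\ge\max\{|A|,\,Y_v(J)\}.\tag{3}
$$

If $S$ is independent in $F$, then so is $J+v$. From now on we consider only sets $J$ for which $J+v$ is independent in $F$. Put
$$
P_J=\sum_{A\subseteq C(J)}\mu(J\cup A),\qquad
Q_J=\sum_{A\subseteq C(J),\ |A|\le k}\mu(J\cup A).
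$$
By uniqueness of the decomposition, $\sum_JP_J\le1$.

**Step 2: compare with a product.** Fix $J$. For $A\subseteq C(J)$ let
$$
x(A)=\prod_{a\in A}\frac{\mu(J+a)}{\mu(J)}.
$$
Every factor lies in $[0,1]$. We claim that
$$
\mu(J\cup A)\le\mu(J)\,x(A),\tag{4}
$$
and that if $A$ lies in a single $T_i$, then
$$
\mu(J\cup A)\ge\exp(-p|A|^2)\,\mu(J)\,x(A).\tag{5}
$$

If $J\cup A$ is independent, then $\mu(J\cup A)=\exp(-D)\,\mu(J)\,x(A)$, where
$$
D=\psi(J\cup A)-\psi(J)-\sum_{a\in A}\big(\psi(J+a)-\psi(J)\big).
$$
An edge $e$ with $j$ vertices in $A$ contributes
$$
p^{|e\setminus J|}\big(p^{-j}-1-j(p^{-1}-1)\big)
$$
to $D$. This is zero for $j\le1$, and it is always nonnegative by Bernoulli's inequality. This proves (4), which is trivial if $J\cup A$ is not independent.

For (5) we may assume $x(A)>0$, so that $J+a$ is independent for each $a\in A$. Then $J\cup A$ is independent by (b). Again by (b), only edges $vab$ with $a,b\in A$ contribute to $D$, and each contributes at most $p$. Thus $D\le p|A|^2$, proving (5).

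**Step 3: take unions.** Let $M_i$ be the sum of $x(A)$ over all $A\subseteq C(J)\cap T_i$ with $|A|\le k$. Choose $i$ with $M_i$ largest. By (4),
$$
Q_J\le\mu(J)M_1M_2M_3\le\mu(J)M_i^3.
$$
Expand $M_i^6$. Each term $x(A_1)\cdots x(A_6)$ is at most $x(A_1\cup\dots\cup A_6)$. The union has size at most $6k$, and a given union arises from at most $2^{36k}$ terms. So by (5) and $pk\le1$,
$$
Q_J^2\le\mu(J)^2M_i^6\le2^{36k}\exp(36pk^2)\,\mu(J)P_J\le\exp(72k)\,\mu(J)P_J.
$$
If $Y_v(J)\le k$, then $\mu(J)\le\exp(k)\,\mu(J+v)$. Therefore, by (3) and Cauchy–Schwarz,
$$
\begin{aligned}
\Pr\big(v\notin I,\ Y_v(I)\le k\big)
&\le\sum_{J:\,Y_v(J)\le k}Q_J\\
&\le\exp(37k)\sum_J\sqrt{\mu(J+v)P_J}\\
&\le\exp(37k)\sqrt{\Pr(v\in I)}.
\end{aligned}
$$
Adding $\Pr(v\in I)\le\sqrt{\Pr(v\in I)}$ gives (2). ∎

## 3. A minimal counterexample

We now prove Theorem 1. Fix $r\ge3$ and write
$$
f(n)=n^{2/3}(1+\log n)^{1/3}.
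$$
Let $c\in(0,1)$ be sufficiently small in terms of $r$. Suppose that some hypergraph $H$ as in the theorem has
$$
\alpha:=\alpha(H)<cf(n).
$$
Choose $H$ with $n$ minimal and, subject to that, with the sum of its edge sizes minimal. Since $\alpha\ge1$, taking $c$ small makes $n$ as large as we wish. All implied constants below depend only on $r$, and in particular not on $c$.

A set $S$ is a *kernel* if it is properly contained in $2r+1$ edges, any two of which intersect exactly in $S$. A pair of vertices is *heavy* if it is a kernel, and *light* otherwise.

The sunflower lemma of Erdős and Rado [5] states that any family of more than $j!\,(s-1)^j$ sets of size $j$ contains $s$ sets whose pairwise intersections are all equal. Put $B=r\cdot r!\,(2r)^r$.

**Lemma 3.**

1. *No three sets, each an edge or a kernel, form a loose triangle. In particular, the heavy pairs form a triangle-free graph.*
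2. *Every light pair lies in at most $B$ edges. Hence $H$ has at most $Bn^2$ edges.*

*Proof.* Suppose a kernel $S$ belongs to such a loose triangle. The other two sets have at most $2r$ vertices in total, so some edge $e\supset S$ has $e\setminus S$ disjoint from both. Replacing $S$ by $e$ preserves the loose triangle. Doing this for each kernel in turn gives a loose triangle in $H$, a contradiction.

Next, $H$ has no kernel $S$ with $|S|\ge3$. Otherwise we could replace an edge properly containing $S$ by $S$. This creates no loose triangle, by part 1, and no new independent set, so it contradicts minimality.

If a pair lies in more than $B$ edges, then the sunflower lemma, applied to those of the most common size, gives a kernel containing the pair. That kernel must be the pair itself, so the pair is heavy. Finally, every edge contains a light pair, because the heavy pairs form a triangle-free graph. ∎

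**Lemma 4.** *The edges of size $3$ or $4$ can be partitioned into $O(n)$ classes, so that each class $\mathcal C$ is of one of the following types.*

* **Type I.** *$|\mathcal C|\le\alpha$.*
* **Type II.** *All edges of $\mathcal C$ have size $4$ and contain a common vertex $v$, the root. Moreover, $\mathcal C$ is partitioned into groups $\mathcal C_u$ (for $u\ne v$) such that every edge of $\mathcal C_u$ contains $uv$, and $\sum_u|\mathcal C_u|^{2/3}\le f(n)$.*

*In particular, $H$ has $O(n\alpha)$ edges of size $3$.*

*Proof.* In each edge $e$ of size $3$ or $4$, we choose a *root* $v$ and a *tip* $a_e$ such that $va_e$ is light and one of the following holds:

* (I) for every $u\in e$, if $uv$ is heavy then $ua_e$ is heavy;
* (II) $|e|=4$, and there is exactly one $u\in e$ with $uv$ heavy. We call this $u$ the *partner* of $e$.

To see that this is possible, consider the triangle-free graph of heavy pairs inside $e$. If it has an isolated vertex, take that as the root and any other vertex as the tip; then (I) holds. Otherwise, if it is a three-vertex path or a four-cycle, any two nonadjacent vertices satisfy (I). In the remaining case $|e|=4$ and some vertex has degree one. Take it as the root and a non-neighbour as the tip; then (II) holds. Fix one such choice, and one type, for each edge.

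By Lemma 3, an edge with root $v$ shares a light pair through $v$ with fewer than $3B$ other edges. By greedy colouring, the edges with a given root $v$ and a given type can be split into at most $3B$ classes, in each of which no two edges share a light pair through $v$. This gives at most $6Bn$ classes in all.

Fix a class $\mathcal C$ with root $v$, and let $A$ be its set of tips. Each tip lies in only one edge of $\mathcal C$. So $|A|=|\mathcal C|$, and $e\cap A=\{a_e\}$ for every $e\in\mathcal C$.

Suppose an edge $g\subseteq A$ of $H$ contains distinct tips $a_e$ and $a_{e'}$. Since $e,e',g$ is not a loose triangle, $e$ and $e'$ share a vertex $u\ne v$. By the choice of the classes, $uv$ is heavy, and hence $u\notin A$.

In type I, the heavy pairs $ua_e$ and $ua_{e'}$ would form a loose triangle with $g$, contrary to Lemma 3. So $A$ is independent and $|\mathcal C|\le\alpha$.

In type II, it follows that $e$ and $e'$ have the same partner. Let $\mathcal C_u$ consist of the edges with partner $u$, and let $A_u$ be their set of tips. Every edge inside $A$ lies inside a single $A_u$. Since $|A_u|<n$, the minimality of $n$ gives
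$$
c\sum_u|\mathcal C_u|^{2/3}\le\sum_u\alpha(H[A_u])\le\alpha<cf(n).
$$
Dividing by $c$ completes the proof. ∎

## 4. Sampling a tame 3-graph

Put $q=n^{-3/10}$.

**Lemma 5.** *$H$ has an induced subhypergraph $F$ that is a tame 3-graph with $N\ge nq/2$ vertices and $m=O(n\alpha q^3)$ edges.*

*Proof.* A *fork with base $xy$* consists of three edges $xyv$, $xya$, $vab$ on five distinct vertices, where $va$ is light.

Let $W$ contain each vertex independently with probability $q$. We delete vertices from $W$ to destroy all forks and all edges of size at least $4$. (For $r=3$, only the last of the four steps is needed.)

1. Delete a vertex from each edge of size at least $5$ inside $W$. By Lemma 3, the expected number of deletions is $O(n^2q^5)$.

2. Delete a vertex from each type I edge of size $4$ inside $W$. By Lemma 4, the expected number of deletions is $O(n\alpha q^4)$.

3. Delete the root of each type II class that has an edge inside $W$. For a given class, this happens with probability at most
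$$
\sum_u\min\{q^2,\,|\mathcal C_u|q^4\}\le\sum_u(q^2)^{1/3}\big(|\mathcal C_u|q^4\big)^{2/3}\le f(n)\,q^{10/3}.
$$
So the expected number of deletions is $O(nf(n)q^{10/3})$.

4. Delete a vertex from each pair that is the base of a fork inside $W$. A pair lying in $s$ edges of size $3$ is the base of at most $Bs^2$ forks, since there are at most $s^2$ choices of $(v,a)$ and then at most $B$ choices of $b$. So it causes a deletion with probability at most
$$
\min\{q^2,\,Bs^2q^5\}\le\sqrt B\,s\,q^{7/2}.
$$
By Lemma 4, the sum of $s$ over all pairs is $O(n\alpha)$. So the expected number of deletions is $O(n\alpha q^{7/2})$.

We have $n^2q^5=n^{1/2}$, $nq^{10/3}=1$ and $\alpha\le f(n)$. Hence the expected total number of deletions is $O(f(n))=o(nq)$. By the inequalities of Chebyshev and Markov, at least $nq/2$ vertices remain with probability $1-o(1)$. With probability at least $1/2$, the number of edges of size $3$ inside $W$ is at most twice its expectation, which is $O(n\alpha q^3)$. Fix an outcome with both properties. The remaining vertices induce a 3-graph $F$ with no fork.

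It remains to show that $F$ is tame. Fix a vertex $v$ of $F$ and a maximal matching $a_1b_1,\dots,a_\ell b_\ell$ in its link in $F$. With "heavy" still referring to $H$, set
$$
T_1=\{u\in V(F):uv\text{ is heavy}\},\qquad
T_2=\{a_1,\dots,a_\ell\}\setminus T_1,\qquad
T_3=\{b_1,\dots,b_\ell\}\setminus T_1.
$$
Condition (a) holds because the matching is maximal.

For (b), let $g$ be an edge of $F$ not containing $v$. If $g$ contained two vertices $u,u'$ of $T_1$, then $vu$, $vu'$, $g$ would contradict Lemma 3. Suppose $g$ contains two vertices $a_i,a_j$ of $T_2$. Since $va_ib_i$, $va_jb_j$, $g$ is not a loose triangle, the third vertex of $g$ is $b_i$ or $b_j$, say $b_i$. As $va_j$ is light, the edges $a_ib_iv$, $a_ib_ia_j$, $va_jb_j$ form a fork, a contradiction. The same argument applies to $T_3$. ∎

**Proof of Theorem 1.** Take $F$ from Lemma 5. Since $F$ is induced, $\alpha(F)\le\alpha$. Set
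$$
k=10^{-4}\log n,\qquad p=\frac{12\,\alpha\log(n+1)}{Nk}=O(\alpha/N).
$$
We have $\alpha/N\le2f(n)/(nq)=n^{-1/30+o(1)}$. So for large $n$ we have $k\ge1$, $pk\le1$, and
$$
\exp(40k)\sqrt{\alpha/N}\le n^{1/250-1/60+o(1)}\le\tfrac12.
$$
Proposition 2 now gives
$$
mp^3+\alpha\log(n+1)\ge\frac{Npk}{6}=2\alpha\log(n+1).
$$
Therefore
$$
\alpha\log(n+1)\le mp^3=O\!\left(n\alpha q^3\cdot\frac{\alpha^3}{(nq)^3}\right)=O\!\left(\frac{\alpha^4}{n^2}\right).
$$
Thus $\alpha\ge c'f(n)$ for some $c'>0$ that depends only on $r$. For $c<c'$, this contradicts $\alpha<cf(n)$. ∎

## References

[1] N. Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, *Random Structures Algorithms* 9 (1996), 271–278.

[2] A. Basu, A. Dhawan and A. Methuku, Ramsey numbers of loose triangles versus cliques, arXiv:2611.16957 (2026).

[3] J. Cooper and D. Mubayi, List coloring triangle-free hypergraphs, *Random Structures Algorithms* 47 (2015), 487–519.

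[4] R. A. Duke, H. Lefmann and V. Rödl, On uncrowded hypergraphs, *Random Structures Algorithms* 6 (1995), 209–212.

[5] P. Erdős and R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960), 85–90.

[6] A. Kostochka, D. Mubayi and J. Verstraëte, Hypergraph Ramsey numbers: triangles versus cliques, *J. Combin. Theory Ser. A* 120 (2013), 1491–1507.

[7] L. Li and L. Postle, The chromatic number of triangle-free hypergraphs, arXiv:2202.02839 (2022).

[8] J. B. Shearer, On the independence number of sparse graphs, *Random Structures Algorithms* 7 (1995), 269–271.

[9] J. Verstraete and C. Wilson, Independent sets in hypergraphs, *Random Structures Algorithms* 68 (2026); arXiv:2409.19908.
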